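\documentclass[11pt]{amsart}
\usepackage[top=3.2cm,bottom=3.2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,stmaryrd,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ze}{\zeta_{\rm ent}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfk}{\mathsf{k}}

\begin{document}

\title[Global solutions for an OWC in shallow water]{Global solutions and wave breaking for a nonlinear shallow water model of an oscillating water column}
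\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inviscid shallow water model of an oscillating water column for which Bocchi, He and Vergara-Hermosilla proved local well-posedness in $H^m$, $m\geq2$. We show that, for every $m\geq4$, the solution is global when the data are small in $H^4$ and the incoming wave decays. It returns to rest in $L^2$ at the optimal rate $t^{-m/4}$. For $m=2$ the statement is false: there are smooth data, arbitrarily small in every $H^s$ with $s<5/2$, for which the wave breaks in finite time. For $m=3$ we obtain a lifespan at least of order $\varepsilon^{-4}$ for data of size $\varepsilon$, and global existence remains open. Short waves are almost totally reflected in this model, so that the boundary conditions are not strictly dissipative. The proof combines the weak damping due to the turbine with a normal form argument on the time traces of the solution, which exploits the inertia of the water under the structure.
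\end{abstract}
\maketitle

\section{Introduction}

\subsection{General settings}
An oscillating water column (OWC) is a wave energy converter made of a chamber that communicates with the sea below a fixed, partially immersed wall. The motion of the water in the chamber drives air through a turbine. This article is concerned with the long time behaviour of the waves in such a device.

A nonlinear depth-averaged description of waves in contact with a solid was introduced by Lannes \cite{Lan17}. For the nonlinear shallow water equations, local well-posedness was proved by Iguchi and Lannes \cite{IL21} in dimension one and by Bocchi \cite{Boc20} in the axisymmetric case. Boussinesq systems were treated by Bresch, Lannes and M\'etivier \cite{BLM21} and by Beck and Lannes \cite{BL22}. Global solutions near equilibrium were obtained by Maity, San Mart\'in, Takahashi and Tucsnak \cite{MSTT19} for a viscous fluid. Bocchi, He and Vergara-Hermosilla modelled the OWC in this framework, first with a constant air pressure \cite{BHV21} and then with a pressure governed by a damped ODE \cite{BHV23}. The main theorem of \cite{BHV23} gives a unique local solution in $H^m$ for every integer $m\geq2$. Recently, Bocchi \cite{Boc26} extended the local theory to dispersive and spring-mass versions of the model. We are not aware of any result on these OWC models that goes beyond local existence.

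There is good reason to doubt that smooth solutions can be global. The shallow water equations are genuinely nonlinear, and by the argument of Lax \cite{Lax64} small waves in a closed basin break. The classical way of preventing this from the boundary, due to Greenberg and Li \cite{GL84} (see also \cite{BC16}), requires that a wave lose a fixed fraction of its amplitude in each cycle of reflections. In the model of \cite{BHV23} the fraction lost tends to zero at high frequency. Our purpose is
\begin{enumerate}
\item to prove that small and sufficiently regular solutions are nevertheless global, and to find their rate of decay;
\item to show that this fails at the lowest regularity allowed by the local theory.
\end{enumerate}

\subsection{Main notations}
\begin{itemize}
\item[-] The structure occupies $(-r,r)$. The exterior domain is $\mathcal E=\mathcal E_-\cup\mathcal E_+$, with the sea side $\mathcal E_-=(-l,-r)$ and the chamber $\mathcal E_+=(r,l)$. We write $\llbracket f\rrbracket=f_{|_{x=r}}-f_{|_{x=-r}}$.
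\item[-] The unknowns are the surface elevation $\zeta(t,x)$, the discharge $q(t,x)$, the discharge $q_i(t)$ under the structure and the air pressure variation $P_{\rm ch}(t)$. The depth is $h=h_0+\zeta$. The parameters $g,h_0,\rho,\alpha,\gamma_1,\gamma_2$ are positive and arbitrary.
\item[-] Norms in $x$ are denoted by $\|\cdot\|$ and norms in $t$ by $|\cdot|$. We set $\dot f=\partial_tf$, $f^{(k)}=\partial_t^kf$, $\jb\xi=1+|\xi|$ and $\mathbb W^m(T)=\bigcap_{j=0}^mC^j([0,T];H^{m-j}(\mathcal E))$.
\item[-] The constants in $\lesssim$ and $\simeq$ depend on the parameters and on the order of differentiation in the estimate. They never depend on the existence time.
\end{itemize}

\subsection{Main techniques and novelties}
The model of \cite{BHV23} consists of the equations
\begin{equation}\label{sw}
\partial_t\zeta+\partial_xq=0,\qquad
\partial_tq+\partial_x\Big(\frac{q^2}{h}\Big)+gh\,\partial_x\zeta=0\qquad\mbox{in }\mathcal E,
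\end{equation}
the boundary and transmission conditions
\begin{equation}\label{bc}
\zeta_{|_{x=-l}}=\ze(t),\qquad q_{|_{x=l}}=0,\qquad q_{|_{x=\pm r}}=q_i,
\end{equation}
and the ODEs
\begin{equation}\label{ode}
\alpha\dot q_i=-\Big\llbracket g\zeta+\frac{q^2}{2h^2}\Big\rrbracket-\frac{P_{\rm ch}}\rho,\qquad
\dot P_{\rm ch}=-\gamma_1P_{\rm ch}+\gamma_2q_i.
\end{equation}
The data are the entry function $\ze$ and the initial values $(\zeta_0,q_0,q_{i,0},P_{\rm ch,0})$. They are \emph{compatible up to order $m-1$} if \eqref{bc} and its time derivatives up to that order, computed from the equations, hold at $t=0$. We measure them by
\[
\cN_m:=\|(\zeta_0,q_0)\|_{H^m(\mathcal E)}+|q_{i,0}|+|P_{\rm ch,0}|+\sum_{n\geq0}\jb n^{m/4}|\ze|_{H^m(n,n+1)}.
\]

\begin{itemize}
\item Our main result is global well-posedness.
\end{itemize}

\begin{theorem}\label{thm:global}
There is $\varepsilon_0>0$, depending only on the parameters, with the following property. Let $m\geq4$ be an integer and let the data be compatible up to order $m-1$, with $\cN_m<\infty$ and $\cN_4\leq\varepsilon_0$. Then \eqref{sw}--\eqref{ode} has a unique global solution, with $(\zeta,q)\in\mathbb W^m(T)$ and $(q_i,P_{\rm ch})\in H^{m+1}(0,T)$ for all $T>0$. For $t\geq0$ and $0\leq j\leq m$,
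\begin{equation}\label{decay}
\|(\zeta,q)(t)\|_{H^j(\mathcal E)}+|q_i(t)|+|P_{\rm ch}(t)|\leq C_m\,\cN_m\,(1+t)^{-(m-j)/4}.
\end{equation}
For $j=0$ the factor $(1+t)^{-m/4}$ cannot be replaced by a function that is $o(t^{-m/4})$, even if $\ze=0$.
\end{theorem}

Let us describe the two mechanisms informally. The turbine damps a wave of frequency $\xi$ at a rate of order $\xi^{-4}$. We turn this into polynomial decay through an observability inequality with loss of derivatives. For linear systems this method goes back to Russell \cite{Rus75} and Ammari and Tucsnak \cite{AT01}; see also \cite{STW20} for polynomial decay of linear water waves. With four derivatives, however, it only bounds the slope by $t^{-5/8}$. This is not integrable, and the usual energy estimate does not close.

The second mechanism is dispersive. The inertia of the water under the structure shifts the natural frequencies of the chamber by an amount of order $1/\xi$, which detunes the resonances responsible for steepening. The same dispersion law occurs in the reduced Ostrovsky equation, for which Grimshaw and Pelinovsky \cite{GP14} proved global existence of small solutions on the line by using its integrability. We use instead the idea of normal forms (Shatah \cite{Sha85}), applied to the energy rather than to the equation, as in Hunter, Ifrim, Tataru and Wong \cite{HITW15}. The new point is the way in which this is carried out for the transmission problem. We transport the cubic terms of the energy balance to the structure, where they become trilinear forms in time. We then cancel them using \eqref{ode} and the opposite signs of the reflections at $x=\pm l$. This is Proposition \ref{prop:energy}.

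\begin{itemize}
\item Our second result concerns the two remaining values of $m$.
\end{itemize}

\begin{theorem}\label{thm:low}
Let $T^*$ denote the maximal existence time.
\begin{enumerate}
\item[$(i)$] Let $\ze=0$ and $q_{i,0}=P_{\rm ch,0}=0$. For every small $\epsilon>0$ there are $\zeta_0,q_0\in C_c^\infty(\mathcal E)$ such that
\[
\|(\zeta_0,q_0)\|_{H^s(\mathcal E)}\leq C_s\,\epsilon^{5/2-s}\quad\mbox{for all }s\geq0,\qquad T^*\leq C/\epsilon.
\]
On $[0,T^*)$ the solution is bounded and uniformly subcritical, and $\partial_x(\zeta,q)$ is unbounded. In particular, smallness in $H^2$ does not imply global existence.
\item[$(ii)$] There is $c>0$ such that $T^*\geq c\,\cN_3^{-4}$ for all data that are compatible up to order $2$ and satisfy $\cN_3\leq c$.
\end{enumerate}
\end{theorem}

Part $(i)$ relies on the Riccati equation of \cite{Lax64}. It is in the spirit of the breaking criteria of Liu, Pelinovsky and Sakovich \cite{LPS10} for the reduced Ostrovsky equation. The two theorems decide whether small $H^m$ data give global solutions for every integer $m\geq2$ except $m=3$, which we leave open.

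\subsection{Organization of the paper}
In Section \ref{sec:reform} we rewrite the model and collect estimates on bounded time intervals. Section \ref{sec:decay} deals with the damping, and Section \ref{sec:energy} with the higher order energies. Theorem \ref{thm:global} and Theorem \ref{thm:low}$(ii)$ are proved in Section \ref{sec:global}, and wave breaking in Section \ref{sec:break}. The multilinear estimates are proved in the Appendix.

\section{Reformulation of the model and local estimates}\label{sec:reform}

\subsection{Riemann invariants and energies}
After rescaling we may assume that $g=h_0=\rho=l-r=1$; this only changes the values of $\alpha,\gamma_1,\gamma_2$. We write $Q=q_i$, $P=P_{\rm ch}$ and $\gamma=\gamma_1/\gamma_2$. As in \cite{BHV23}, we fold the two components of $\mathcal E$ onto one interval. For $\sigma=\pm$ and $x\in[0,1]$, let
\[
h^\sigma(t,x)=h(t,\sigma(r+x)),\qquad q^\sigma(t,x)=\sigma q(t,\sigma(r+x)).
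\]
The index $\sigma$ is omitted in formulas valid for both signs. Set
\[
v=\frac qh,\quad c=\sqrt h,\quad B=h-1+\frac{v^2}2,\quad a=c-1+\frac v2,\quad b=c-1-\frac v2,
\]
and $z=2(\sqrt{1+\ze}-1)$. The problem becomes
\begin{gather}
\partial_ta+(c+v)\partial_xa=0,\qquad\partial_tb-(c-v)\partial_xb=0,\label{riem}\\
q^\sigma=\sigma Q\ \mbox{ at }x=0,\qquad b^+=a^+\ \mbox{ and }\ b^-=-a^-+z\ \mbox{ at }x=1,\label{rbc}\\
\alpha\dot Q=-(B^+-B^-)_{|_{x=0}}-P,\qquad\dot P=-\gamma_1P+\gamma_2Q.\label{rode}
\end{gather}
Here $c+v=1+\frac32a-\frac12b$ and $c-v=1+\frac32b-\frac12a$. Let $u=(a^+,b^+,a^-,b^-)$. We always work in the region $|u|\leq1/10$ (maximum norm), and $O_j(u)$ denotes a smooth function of $u$ that vanishes to order $j$ at the origin. We have
\begin{equation}\label{lin}
2a=B+q+O_2(u),\qquad2b=B-q+O_2(u).
\end{equation}
Each component $f$ of $u$ satisfies
\begin{equation}\label{side}
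\partial_xf=(d_f+\theta_f)\,\partial_tf,\qquad\mbox{with }\ d_a=-1,\quad d_b=1,\quad\theta_f=O_1(u).
\end{equation}

The equations can also be written $\partial_th+\partial_xq=0$, $\partial_tv+\partial_xB=0$. In terms of $V=(B,q)^T$ this reads $S(V)\partial_tV+\partial_x(q,B)^T=0$, with the positive definite matrix
\[
S(V)=\begin{pmatrix}1&v\\v&h\end{pmatrix}^{-1}=\mathrm{Id}+S_1(V)+O_2(u),\qquad S_1(V)=-\begin{pmatrix}0&q\\q&B\end{pmatrix}.
\]
We introduce the physical energy and, for $k\geq1$, the higher order energies:
\begin{align*}
E_0&=\frac12\sum_\sigma\int_0^1\big(hv^2+(h-1)^2\big)dx+\frac\alpha2Q^2+\frac{P^2}{2\gamma_2},\\
E_k&=\frac12\sum_\sigma\int_0^1S(V)V^{(k)}\cdot V^{(k)}dx+\frac\alpha2|Q^{(k)}|^2+\frac{|P^{(k)}|^2}{2\gamma_2}.
\end{align*}
The conditions at $x=0$ are linear in $V$, so that the total flux there is $-Q^{(k)}(\alpha Q^{(k+1)}+P^{(k)})$. Hence
\begin{align}
\dot E_0+\gamma P^2&=-(B^-q^-)_{|_{x=1}},\label{E0}\\
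\dot E_k+\gamma|P^{(k)}|^2&=-\big((B^-)^{(k)}(q^-)^{(k)}\big)_{|_{x=1}}+\sum_\sigma\int_0^1\mathcal C_k(S,V^\sigma)\,dx,\label{Ek}
\end{align}
where
\[
\mathcal C_k(S,V)=\Big(\tfrac12\partial_t(S(V))V^{(k)}-[\partial_t^k,S(V)]\partial_tV\Big)\cdot V^{(k)}.
\]
For a solution in $\mathbb W^m$ and $k=m$, energy identities are justified by Friedrichs' lemma, since the coefficients are Lipschitz.

\subsection{Estimates on bounded time intervals}
We use the following result.

\begin{theorem}[{\cite[Theorems 1.1 and 4.13]{BHV23}}]\label{thm:local}
Let $m\geq2$ be an integer. Let $(\zeta_0,q_0)\in H^m(\mathcal E)$, $(q_{i,0},P_{\rm ch,0})\in\R^2$ and $\ze\in H^m(0,1)$ be compatible up to order $m-1$, with $gh-q^2/h^2\geq c_0>0$ initially. Then, for some $T_1>0$, there is a unique solution with $(\zeta,q)\in\mathbb W^m(T_1)$ and $(q_i,P_{\rm ch})\in H^{m+1}(0,T_1)$. The boundary traces of its derivatives of order at most $m$ belong to $L^2(0,T_1)$.
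\end{theorem}

In the proof given in \cite{BHV23}, $T_1$ is chosen in terms of $c_0$ and of a bound for the norms of the data. Let
\[
Y_k(t)=\|u(t)\|_{H^k(0,1)}+|Q(t)|+|P(t)|
\]
and, for a time interval $I$,
\[
X_k(I)=\sup_{0\leq x\leq1}|u(\cdot,x)|_{H^k(I)}+|Q|_{H^{k+1}(I)}+|P|_{H^{k+2}(I)}.
\]

\begin{lemma}\label{lem:local}
Let $0\leq k\leq m$. Suppose that $|u|\leq1/10$ and $|\partial_xu|\leq K$ on a compact interval $I\subset[0,T^*)$ of length at most $10$. Then, with constants depending on $K$, we have $Y_k^2\simeq E_k+E_0$ on $I$, and
\begin{equation}\label{local}
|Y_k|_{L^2(I)}\lesssim X_k(I),\qquad\sup_IY_k+X_k(I)\lesssim\inf_IY_k+|z|_{H^k(I)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{riem}, a space-time derivative of order $j$ of a component $f$ equals $\partial_x^jf$ times a nonvanishing function of $u$, plus a remainder. The remainder is a sum of products of at least two $x$-derivatives of $u$, of total order $j$, with smooth coefficients. By the Gagliardo--Nirenberg inequalities its $L^2$ norm is $\lesssim\|u\|_{H^{j-1}}$. Interpolation then gives
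\[
\|u\|_{H^k}\simeq\|u^{(k)}\|_{L^2}+\|u\|_{L^2}\simeq\sum_\sigma\big(\|V^{(k)}\|_{L^2}+\|V\|_{L^2}\big).
\]
The derivatives of $u$ of order less than $k$ are pointwise $O(Y_k)$, so that $|Q^{(k)}|+|P^{(k)}|\lesssim Y_k$ by \eqref{rode}. This proves the equivalence and the first inequality.

The functions $a^{(k)}$ and $b^{(k)}$ solve \eqref{riem} with sources that are $O(Y_k)$ in $L^2$. Differentiate \eqref{rbc}, using
\begin{equation}\label{dq}
dq=c(c+v)\,da-c(c-v)\,db.
\end{equation}
We find that, at both endpoints, each of $|a^{(k)}|$, $|b^{(k)}|$ is bounded by a constant times the other, plus $C(Y_k+|z^{(k)}|)$. Multiply the two equations by $\exp(\nu(x-\frac12))a^{(k)}$ and $\exp(-\nu(x-\frac12))b^{(k)}$ respectively. For large $\nu$ the outgoing fluxes dominate, as with the symmetrizer of \cite{BHV23}. We add the same estimate at order $0$ and the balance of $Q^2+P^2$. Gronwall's lemma then bounds $Y_k$ and the boundary traces forward in time, from any point of $I$. Replacing $\nu$ by $-\nu$ gives the bound backward in time. Finally, we control the trace at an interior point $x$ by integrating over $I\times(0,x)$, and the norms of $Q$ and $P$ by \eqref{rode}.
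\end{proof}

\begin{remark}\label{rem:cont}
A solution satisfies the compatibility conditions at every time, so Theorem \ref{thm:local} can be reapplied. By Lemma \ref{lem:local}, the solution can thus be continued in $\mathbb W^m$ as long as $|u|\leq1/10$ and $\partial_xu$ is bounded. In particular, if $Y_2(t_0)+|z|_{H^2(t_0,t_0+5)}$ is small enough, then by continuity the solution exists on $[t_0,t_0+5]$ and \eqref{local} holds there with $K=1$.
\end{remark}

In Sections \ref{sec:decay} and \ref{sec:energy} we work under the following assumption, in which $\eta>0$ is a small constant depending only on the parameters.

\begin{assumption}\label{ass}
The solution belongs to $\mathbb W^m(T)$, where $m\geq3$ and $T\geq5$ are integers. With $I_n=[n-5,n+5]\cap[0,T]$, we have $X_3(I_n)\leq\eta$ for $n=0,\dots,T$.
\end{assumption}

Sums and suprema in $n$ are taken over $0\leq n\leq T$ unless stated otherwise. We define the sequences
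\begin{gather*}
X_j(n)=X_j(I_n),\qquad D_j(n)=|P|_{H^j(I_n)},\qquad F_j(n)=|z|_{H^j(I_n)},\\
A_j=(X_jX_{j+1})^{1/2},\qquad\omega=A_1A_2+D_0^{1/4}X_0^{3/4}+F_2.
\end{gather*}
We have $F_j\lesssim X_j$ by \eqref{rbc}, hence $\omega\lesssim X_3$. By Moser's estimates, any $O_1(u)$ has $H^j(I_n)$ norm $\lesssim X_j(n)$ at each $x$, and its $W^{j,\infty}(I_n)$ norm is $\lesssim A_j(n)$. Likewise $F_j(n)\simeq|\ze|_{H^j(I_n)}$. Together with Lemma \ref{lem:local}, this gives
\begin{equation}\label{equiv}
X_k(n)^2\simeq E_k(t)+E_0(t)+F_k(n)^2\quad(t\in I_n),\qquad\sum_n\jb n^{k/4}F_k(n)\lesssim\cN_k.
\end{equation}
The sequences $X_j$ and $D_j$ satisfy the usual interpolation inequalities in $j$. Since $\gamma_2Q=\dot P+\gamma_1P$, we also have
\begin{equation}\label{Qsmall}
|Q|_{L^2(I_n)}^{1/2}|Q|_{H^1(I_n)}^{1/2}\lesssim(D_1D_2)^{1/2}\lesssim D_0^{1/4}D_2^{3/4}\leq\omega(n).
\end{equation}

\section{Decay estimates}\label{sec:decay}

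\subsection{Observability from the air pressure}
The pressure controls the whole solution, with a loss of two derivatives.

\begin{lemma}\label{lem:obs}
For $j=0,1,2$ we have $X_j\lesssim D_{j+2}+F_j$.
\end{lemma}

\begin{proof}
Fix $n$. For functions on a subinterval of $I_n$, write $f\approx\tilde f$ if the $H^j$ norm of $f-\tilde f$ is $\lesssim D_{j+2}+F_j+X_3X_j$. Uniformly in $x$, we have $O_2(u)\approx0$ and $\theta_f\partial_tf\approx0$. Indeed, the last product has norm $\lesssim X_0X_2$ if $j=0$, and $\lesssim X_jX_{j+1}$ if $j=1,2$.

By \eqref{rode}, $Q\approx0$ and $B^+\approx B^-$ at $x=0$. By \eqref{lin}, the four components of $u(\cdot,0)$ are therefore all $\approx w:=a^+(\cdot,0)$. We integrate \eqref{side} along straight lines of slope $\pm1$ and use \eqref{rbc} at $x=1$. This gives
\[
b^\sigma(t+2,0)\approx\sigma a^\sigma(t,0)\qquad\mbox{on }I_n\cap(I_n-2).
\]
Thus $w(t+2)\approx w(t)$ and $w(t+2)\approx-w(t)$. Since $|I_n|\geq5$, it follows that $w\approx0$ on $I_n$. The same lines, reflected at $x=1$, join every point of $I_n\times[0,1]$ to $x=0$ in time at most $2$, both forward and backward, and one of the two paths stays in $I_n$. Hence $u(\cdot,x)\approx0$ for all $x$. We obtain $X_j\lesssim D_{j+2}+F_j+\eta X_j$, and we absorb the last term.
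\end{proof}

\subsection{Decay of the physical energy}
For $3\leq k\leq m$, let
\[
\Omega=\sum_n\omega(n),\qquad Z_k^2=\cN_k^2+\sup_nX_k(n)^2+\int_0^T|P^{(k)}|^2dt.
\]

\begin{proposition}\label{prop:decay}
Suppose that $\Omega\leq1$ and $3\leq k\leq m$. Then $\sup_nX_0\lesssim\cN_k$ and
\begin{gather}
X_j(n)\lesssim\jb n^{-(k-j)/4}Z_k\qquad(0\leq j\leq k),\label{point}\\
\sum_n\Big(\jb n^{k/2}D_0^2+\jb n^{k/2-1}X_0^2+D_k^2\Big)\lesssim Z_k^2.\label{summed}
\end{gather}
\end{proposition}

\begin{proof}
The flux in \eqref{E0} has no sign, even if $\ze=0$, so we first correct the energy. On the sea side $\sigma=-$, we have
\[
Bq=\tfrac12v^3+O(|z||u|)=2(a^3-b^3)+O(|z||u|)\qquad\mbox{at }x=1.
\]
Moreover $a^3-b^3=O(|Q||u|^2)$ at $x=0$, and $\partial_t(a^3+b^3)+\partial_x(a^3-b^3)=O(|u|^3|\partial_xu|)$. By \eqref{Qsmall}, the quantity
\[
\widetilde E_0=E_0-2\int_0^1\big((a^-)^3+(b^-)^3\big)dx\simeq E_0
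\]
therefore satisfies
\[
\widetilde E_0(n+1)-\widetilde E_0(n)+\gamma\int_n^{n+1}P^2dt\lesssim\omega X_0^2+F_0X_0\lesssim\omega\widetilde E_0(n)+F_0X_0.
\]
Multiply by $\jb{n+1}^\beta$, where $\beta=0$ or $k/2$, and apply the discrete Gronwall lemma. By \eqref{equiv}, the forcing contributes at most $C\cN_k\sup_n\jb n^{\beta/2}X_0$. We get
\begin{equation}\label{weighted}
\sup_n\jb n^\beta X_0^2+\sum_n\jb n^\beta D_0^2\lesssim\cN_k^2+\beta\sum_n\jb n^{\beta-1}X_0^2.
\end{equation}
The choice $\beta=0$ gives $\sup_nX_0\lesssim\cN_k$ and, by interpolation, $\sum_nD_k^2\lesssim Z_k^2$. Next, Lemma \ref{lem:obs} gives $X_0\lesssim D_0^{1-2/k}D_k^{2/k}+F_0$. Hence, for every $\delta>0$,
\[
\jb n^{k/2-1}X_0^2\leq\delta\jb n^{k/2}D_0^2+C_\delta D_k^2+C\jb n^{k/2}F_0^2.
\]
We insert this in \eqref{weighted} with $\beta=k/2$ and $\delta$ small. This yields \eqref{summed}, and \eqref{point} for $j=0$. The other values of $j$ follow by interpolation.
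\end{proof}

\section{Higher order energy estimates}\label{sec:energy}

A direct estimate of the right-hand side of \eqref{Ek} gives $A_1X_k^2$ per unit time. In this section we replace this bound by
\[
\cR_k=\omega X_k^2+F_kX_k+X_0^{1+\frac1{2k}}X_k^{2-\frac1{2k}}.
\]

\begin{proposition}\label{prop:energy}
Let $3\leq k\leq m$ and let $0\leq n_1<n_2\leq T$ be integers. Then
\begin{equation}\label{energy}
\Big|E_k(n_2)-E_k(n_1)+\gamma\int_{n_1}^{n_2}|P^{(k)}|^2dt\Big|\lesssim\sum_{n\in\{n_1,n_2\}}(A_2X_k^2)(n)+\sum_{n=n_1}^{n_2}\cR_k(n).
\end{equation}
\end{proposition}

We fix $k,n_1,n_2$. A complex quantity is called \emph{negligible} if its modulus is bounded by a constant times the right-hand side of \eqref{energy}, uniformly in $x$. The sign $\equiv$ denotes equality up to a negligible quantity.

\subsection{Trilinear forms}
Let $\Gamma$ be the Euclidean plane $\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$. On $\Gamma$ we set $\lambda=\min_j\jb{\xi_j}$ and $\Lambda=\max_j\jb{\xi_j}$, so that $\prod_j\jb{\xi_j}\simeq\lambda\Lambda^2$. For a symbol $M$ on $\Gamma$ and functions of $t\in\R$, let
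\[
\cT_M(f_1,f_2,f_3)=\frac1{4\pi^2}\int_\Gamma M(\xi)\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3)\,d\xi_1d\xi_2.
\]
In particular $\cT_1(f_1,f_2,f_3)=\int f_1f_2f_3\,dt$.

\begin{definition}
A smooth symbol $M$ is \emph{admissible} if its inverse Fourier transform is supported in the ball of radius $1/2$ of $\Gamma$, and if
\[
|M|\lesssim\lambda^2\Lambda^{2k},\qquad|(\partial_{\xi_i}-\partial_{\xi_j})M|\lesssim\frac{\lambda^2\Lambda^{2k}}{\min(\jb{\xi_i},\jb{\xi_j})}\quad(i\neq j).
\]
It is \emph{of type $j\in\{0,1,2\}$} if moreover $|M|\lesssim\lambda^j\Lambda^{2k}$.
\end{definition}

The support condition implies that $\cT_M(f_1,f_2,f_3)=0$ when two of the arguments have supports at distance at least $1$.

Fix a radial Schwartz function $\varphi$ on $\Gamma$ with $\varphi(0)=1$, whose inverse Fourier transform is supported in the ball of radius $1/4$. Then $\sfk=(1-\varphi)/|\xi|^2$ is a smooth symbol of order $-2$. It is entire, because $\varphi$ is an entire function of $\xi\cdot\xi$. By the Paley--Wiener theorem it has the same support property as $\varphi$. We shall use the symbols
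\[
\sfp=\xi_1^{2k+1}+\xi_2^{2k+1}+\xi_3^{2k+1},\qquad\sfr=\sfp/\xi_3,\qquad\sfn=\xi_1\xi_2\,\sfp\,\sfk,\qquad\sfs=\xi_3\,\sfn.
\]
On $\Gamma$ the polynomial $\sfp$ vanishes when one of the $\xi_j$ does, so it is divisible by $\xi_1\xi_2\xi_3$. Thus $\sfp$, $\sfn$, $\sfs$ are the products of $\xi_1\xi_2\xi_3$, $\xi_1^2\xi_2^2\xi_3$, $\xi_1^2\xi_2^2\xi_3^2$ with classical symbols of orders $2k-2$, $2k-4$, $2k-4$. They are therefore admissible, of types $1$, $1$, $2$. Every polynomial of degree $2k$, and in particular $\sfr$, is admissible of type $0$. The symbols $\sfp$ and $\sfs$ are symmetric, and $M=\sfr,\sfn$ satisfy
\begin{equation}\label{gain}
\jb{\xi_3}|M|\lesssim\lambda^2\Lambda^{2k}.
\end{equation}

We write $|f|_{\cA^j}=\int\jb\xi^j|\hat f|\,d\xi$ and recall that $|f|_{\cA^j}^2\lesssim|f|_{H^j}|f|_{H^{j+1}}$. In the next lemma, which is proved in the Appendix, $\sum_{\rm perm}$ is the sum over the permutations of the functions.

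\begin{lemma}\label{lem:multi}
Let $M$ be admissible and let $f_0,\dots,f_3$ be Schwartz functions.
\begin{enumerate}
\item[$(i)$] If $M$ is of type $j$, then $|\cT_M(f_1,f_2,f_3)|\lesssim\sum_{\rm perm}|f_1|_{\cA^j}|f_2|_{H^k}|f_3|_{H^k}$.
\item[$(ii)$] The quantity $\cT_M(f_1,f_2,f_0f_3)$ and the sum
\begin{equation}\label{comm}
\cT_M(f_0\dot f_1,f_2,f_3)+\cT_M(f_1,f_0\dot f_2,f_3)+\cT_M(f_1,f_2,f_0\dot f_3)
\end{equation}
are bounded by $C\sum_{\rm perm}|f_0|_{\cA^1}|f_1|_{\cA^2}|f_2|_{H^k}|f_3|_{H^k}$. If \eqref{gain} holds, then so is $\cT_M(f_1,f_2,f_0\dot f_3)$.
\end{enumerate}
\end{lemma}

These bounds extend to $H^k(\R)$ by density. Let $\chi_n=\chi_0(\cdot-n)$, $n\in\mathbb Z$, be a partition of unity with $\chi_0\in C_c^\infty(-1,1)$, and let $\chi=\sum_{n_1<n<n_2}\chi_n$. For functions on $[0,T]$ we set
\[
M[f_1,f_2,f_3]=\cT_M(\chi f_1,\chi f_2,\chi f_3),\qquad M[f]=M[f,f,f].
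\]
When the arguments depend on $x$, so do these forms.

We always apply Lemma \ref{lem:multi} after expanding each $\chi$ into the $\chi_n$. By the support condition, only indices at mutual distance at most $2$ interact. Each term thus involves only the restrictions of the functions to one interval $I_n$, and a factor $f_0$ can be replaced by a Sobolev extension of $f_{0|I_n}$. For a function $O_1(u)$, the norms $H^k$ and $\cA^j$ are then bounded by $X_k(n)$ and $A_j(n)$, and we sum over $n$. In particular, the quadrilinear terms in $(ii)$ are bounded by $\sum A_1A_2X_k^2$ and are negligible. Trilinear terms in which one argument contains $\dot\chi$ are located near $n_1$ and $n_2$, and are negligible by $(i)$.

\begin{lemma}\label{lem:rules}
Let $M$ be admissible, and let each of $f_1,f_2,f_3$ be $Q$, $P$, $z$ or a trace of some $O_1(u)$. Then $M[f_1,f_2,f_3]\equiv0$ in each of the following cases:
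\begin{enumerate}
\item[(a)] one argument is $O_2(u)$;
\item[(b)] $M$ is of type $j$ and at least $j+1$ arguments equal $Q$;
\item[(c)] $M$ is of type $0$ or $1$ and one argument is $P$ or $z$;
\item[(d)] $M$ is a Schwartz function.
\end{enumerate}
\end{lemma}

\begin{proof}
An $O_2(u)$ is a sum of products of two functions $O_1(u)$, so (a) follows from Lemma \ref{lem:multi}$(ii)$. For (b) and (c) we use Lemma \ref{lem:multi}$(i)$. By \eqref{Qsmall} and the definition of $X_j$, the localized pieces satisfy
\begin{gather*}
|Q|_{\cA^0}+|P|_{\cA^1}+|z|_{\cA^1}\lesssim\omega,\qquad|Q|_{\cA^1}\lesssim A_0,\qquad|Q|_{\cA^2}\lesssim A_1,\\
|Q|_{H^k}\lesssim X_{k-1},\qquad|P|_{H^k}\lesssim X_{k-2},\qquad|z|_{H^k}\lesssim F_k.
\end{gather*}
The contribution of $I_n$ is therefore at most a constant times
\[
\omega X_k^2+F_kX_k+A_0X_{k-1}X_k+A_1X_{k-1}^2+A_1X_{k-2}X_k.
\]
By interpolation, the last three terms are $\lesssim X_0^{1+1/(2k)}X_k^{2-1/(2k)}$. In case (d) the contribution is $\lesssim X_0^3$, which obeys the same bound.
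\end{proof}

The next lemma moves the forms from one value of $x$ to another.

\begin{lemma}\label{lem:transport}
Let $f,\tilde f$ be components of $u$. If $M$ is admissible, then
\begin{equation}\label{tr1}
M[f](x)\equiv M[f](0)\qquad\mbox{for all }x\in[0,1].
\end{equation}
If $M=\sfr$ or $M=\sfn$, then
\begin{equation}\label{tr2}
M[f,f,\tilde f]\Big|_{x=0}^{x=1}\equiv i(d_{\tilde f}-d_f)\int_0^1(\xi_3M)[f,f,\tilde f]\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The symbols $M_\delta=M\varphi(\delta\xi)$, $0<\delta\leq1$, are admissible uniformly in $\delta$, and they satisfy \eqref{gain} uniformly if $M$ does. They are Schwartz functions, so we may differentiate $M_\delta[f,f,\tilde f]$ in $x$. By \eqref{side},
\[
\partial_x(\chi f)=(d_f+\theta_f)\big(\partial_t(\chi f)-\dot\chi f\big).
\]
The terms with $\dot\chi$ are negligible. The constant coefficients multiply the symbol by $i(d_f(\xi_1+\xi_2)+d_{\tilde f}\xi_3)=i(d_{\tilde f}-d_f)\xi_3$. The remaining terms are the sum \eqref{comm} with $f_0=\theta_f$, and
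\[
\cT_{M_\delta}\big(\chi f,\chi f,(\theta_{\tilde f}-\theta_f)\partial_t(\chi\tilde f)\big).
\]
The former is negligible by Lemma \ref{lem:multi}$(ii)$. The latter vanishes if $\tilde f=f$, and is negligible under \eqref{gain}. We integrate in $x$ and let $\delta\to0$. Dominated convergence applies, because the proof of Lemma \ref{lem:multi}$(i)$ bounds the integral of the modulus, and because $\xi_3\sfr=\sfp$ and $\xi_3\sfn=\sfs$ are admissible.
\end{proof}

\subsection{Cancellation of the cubic terms}
\begin{proof}[Proof of Proposition \ref{prop:energy}]
We must show that the integral over $(n_1,n_2)$ of the right-hand side of \eqref{Ek} is negligible. The letters (a)--(d) refer to Lemma \ref{lem:rules}. By (a), we may drop the terms $O_2(u)$ of \eqref{lin} inside any admissible form.

\smallskip\noindent\textbf{Step 1: The entrance.}
Let $M$ be a polynomial of degree $2k$. At $x=0$ we have $a^--b^-=-Q+O_2(u)$. Using in turn \eqref{tr1}, (b), \eqref{tr1}, and \eqref{rbc} with (c), we find
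\[
M[a^-](1)\equiv M[a^-](0)\equiv M[b^-](0)\equiv M[b^-](1)\equiv-M[a^-](1).
\]
Hence
\begin{equation}\label{entr}
M[a^-](1)\equiv0.
\end{equation}
At $x=1$ we have $B^-=\ze+\frac12(q^-)^2+O_3(u)$ and $q^-=2a^--z+O_2(u)$. The terms $\ze$ and $O_3(u)$ contribute at most $C\sum(F_kX_k+A_0^2X_k^2)$ to the flux. Inserting $\chi$ in the remaining term costs $CA_0X_k^2$ at $n_1$ and $n_2$. Therefore
\[
\int_{n_1}^{n_2}\big((B^-)^{(k)}(q^-)^{(k)}\big)_{|_{x=1}}dt\equiv\tfrac12\,\xi_3^{2k}[q^-](1)\equiv4\,\xi_3^{2k}[a^-](1)\equiv0.
\]

\smallskip\noindent\textbf{Step 2: The interior term.}
At each $x$ we use the commutator estimate
\[
\big|[\partial_t^k,G]\dot V\big|_{L^2(I_n)}\lesssim|\dot G|_{L^\infty(I_n)}|V|_{H^k(I_n)}+|G|_{H^k(I_n)}|\dot V|_{L^\infty(I_n)}.
\]
It shows that the part $O_2(u)$ of $S$ contributes at most $C\sum A_0A_1X_k^2$. It also shows that replacing $V$ by $\chi V$ in $\mathcal C_k(S_1,V)$ costs $CA_1X_k^2$ at $n_1$ and $n_2$. For a smooth compactly supported function $V=(B,q)^T$ of $t$, integration by parts gives
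\begin{align*}
\int_\R\mathcal C_k(S_1,V)\,dt&=-\int_\R\big(S_1(V)\dot V\big)^{(k)}\cdot V^{(k)}dt\\
&=\int_\R\Big(\tfrac12(q^2)^{(k+1)}B^{(k)}+(Bq)^{(k+1)}q^{(k)}\Big)dt=-\frac i2\,\cT_\sfp(B,q,q).
\end{align*}
The first and last expressions are continuous on $H^k(\R)$, so they agree for $\chi V$. As $\sfp$ is symmetric,
\[
\sfp[B,q,q]\equiv\sfp[a]+\sfp[b]-\sfp[a,a,b]-\sfp[b,b,a].
\]
It remains to prove that the integral of this expression over $(0,1)$ is negligible, for $\sigma=\pm$.

\smallskip\noindent\textbf{Step 3: Waves of opposite directions.}
By \eqref{tr2},
\[
2i\int_0^1\big(\sfp[a,a,b]+\sfp[b,b,a]\big)dx\equiv\big(\sfr[a,a,b]-\sfr[b,b,a]\big)\Big|_{x=0}^{x=1}.
\]
At $x=0$ the bracket is negligible by (b), since $a-b=\sigma Q+O_2(u)$. At $x=1$ it vanishes if $\sigma=+$. If $\sigma=-$ it is $\equiv-2\,\sfr[a^-](1)$ by (c), which is negligible by \eqref{entr}.

\smallskip\noindent\textbf{Step 4: Waves of the same direction.}
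By \eqref{tr1}, we may evaluate $\sfp[a]+\sfp[b]$ at any point. On the sea side we choose $x=1$, where it is negligible by \eqref{rbc} and (c). In the chamber we choose $x=0$. All forms below are evaluated at $x=0$ unless indicated otherwise. There, up to $O_2(u)$,
\begin{equation}\label{at0}
2a^\sigma=B^\sigma+\sigma Q,\qquad2b^\sigma=B^\sigma-\sigma Q.
\end{equation}
The terms that are odd in $Q$ cancel in $\sfp[a^+]+\sfp[b^+]$, so that (b) gives
\[
\sfp[a^+]+\sfp[b^+]\equiv\tfrac14\,\sfp[B^+].
\]

We remove this term by means of two identities. First, $\sfs[a^+]=\sfs[b^+]$ at $x=1$, hence $\sfs[a^+]\equiv\sfs[b^+]$ at $x=0$ by \eqref{tr1}. By \eqref{at0}, this reads $3\,\sfs[B^+,B^+,Q]+\sfs[Q]\equiv0$, and $\sfs[Q]\equiv0$ by (b). Since $\sfs=\xi_3\sfn$ and the term with $\dot\chi$ is negligible, we get $\sfn[B^+,B^+,\dot Q]\equiv0$. The first equation of \eqref{rode} and (c) then give
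\begin{equation}\label{id1}
\sfn[B^+]\equiv\sfn[B^+,B^+,B^-].
\end{equation}
Second, \eqref{at0}, (b), \eqref{tr2}, \eqref{rbc} and (c) give
\begin{equation}\label{id2}
\begin{aligned}
\tfrac14\,\sfn[B^+,B^+,B^-]&\equiv\sfn[a^+,a^+,a^-]+\sfn[b^+,b^+,b^-]\\
&\equiv\big(\sfn[a^+,a^+,a^-]+\sfn[b^+,b^+,b^-]\big)(1)=\sfn[a^+,a^+,z](1)\equiv0.
\end{aligned}
\end{equation}
Thus $\sfn[B^+]\equiv0$. In this form $\sfn$ may be replaced by its symmetrization, which on $\Gamma$ equals
\[
\tfrac13(\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1)\,\sfp\,\sfk=-\tfrac16|\xi|^2\,\sfp\,\sfk=-\tfrac16(1-\varphi)\,\sfp.
\]
Finally $(\varphi\sfp)[B^+]\equiv0$ by (d), and we conclude that $\sfp[B^+]\equiv0$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In Steps 1 and 2 we suppose that the solution exists on $[0,T]$, for an integer $T\geq5$, and that
\begin{equation}\label{boot}
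Z_4\leq\eta,\qquad\Omega\leq1.
\end{equation}
Assumption \ref{ass} then holds. Steps 1--3 involve at most four derivatives, so their constants do not depend on $m$.

\smallskip\noindent\textbf{Step 1: Summability of $\omega$.}
We claim that $\Omega\lesssim Z_4$. We have $\sum F_2\lesssim\cN_4$ and, by \eqref{summed} and H\"older's inequality,
\[
\sum_nD_0^{1/4}X_0^{3/4}=\sum_n\big(\jb nD_0\big)^{1/4}\big(\jb n^{1/2}X_0\big)^{3/4}\jb n^{-5/8}\lesssim Z_4.
\]
For the remaining term, \eqref{point} only gives $A_1A_2\lesssim\jb n^{-1}Z_4^2$, which is not summable. We use instead
\begin{equation}\label{A1A2}
A_1A_2=X_2(X_1X_3)^{1/2}\leq X_2^2+\jb n^{1/2}X_1^2+\jb n^{-1/2}X_3^2.
\end{equation}
Lemma \ref{lem:obs}, \eqref{summed} and $X_1^2\lesssim X_0X_2$ give
\begin{equation}\label{X12}
\sum_nX_2^2\lesssim Z_4^2,\qquad\sum_n\jb n^{1/2}X_1^2\lesssim Z_4^2.
\end{equation}
To bound $X_3(n)$ we apply Proposition \ref{prop:energy} with $k=3$ backward in time, from $T$ to $n$. We use \eqref{equiv} and $D_3\leq X_1$, and we absorb $(A_2X_3^2)(n)$. This gives
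\[
X_3(n)^2\lesssim X_0(n)^2+F_3(n)^2+X_3(T)^2+\sum_{j=n}^T\big(X_1^2+\cR_3\big)(j).
\]
Multiplying by $\jb n^{-1/2}$ and summing, we obtain
\[
\sum_n\jb n^{-1/2}X_3^2\lesssim Z_4^2+\jb T^{1/2}X_3(T)^2+\sum_n\jb n^{1/2}\big(X_1^2+\cR_3\big).
\]
By \eqref{point} we have $\jb n^{1/2}X_3^2\lesssim Z_4^2$ and
\[
\jb n^{1/2}\cR_3\lesssim\omega Z_4^2+\jb n^{1/4}F_3Z_4+\jb n^{-9/8}Z_4^3.
\]
With \eqref{boot} and \eqref{X12}, it follows that $\sum\jb n^{-1/2}X_3^2\lesssim Z_4^2$. By \eqref{A1A2}, $\sum A_1A_2\lesssim Z_4^2$, which proves the claim.

\smallskip\noindent\textbf{Step 2: High-norm boundedness.}
By \eqref{point}, $\cR_4\lesssim\omega Z_4^2+F_4Z_4+\jb n^{-9/8}Z_4^3$. We apply Proposition \ref{prop:energy} with $k=4$ and $n_1=0$, together with \eqref{equiv}, the bound $X_0\lesssim\cN_4$ and Step 1. We find
\[
Z_4^2\lesssim\cN_4^2+\cN_4Z_4+Z_4^3.
\]
If $\eta$ is small enough, \eqref{boot} therefore implies
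\begin{equation}\label{closed}
Z_4+\Omega\leq C_*\cN_4,
\end{equation}
with $C_*$ independent of $T$.

\smallskip\noindent\textbf{Step 3: Continuation.}
For small $\varepsilon_0$, Remark \ref{rem:cont} gives a solution that satisfies \eqref{boot} with $T=5$. Suppose that \eqref{boot}, and hence \eqref{closed}, holds for some $T$. By Remark \ref{rem:cont} the solution extends to $\mathbb W^m(T+1)$. Passing from $T$ to $T+1$ only affects the terms with $n\geq T-4$, and for these $\omega\lesssim X_4\lesssim\cN_4$ by \eqref{local}. Thus \eqref{boot} holds for $T+1$ if $\varepsilon_0$ is small, independently of $T$. By induction the solution is global and \eqref{closed} holds for all $T$. Uniqueness is part of Theorem \ref{thm:local}.

\smallskip\noindent\textbf{Step 4: Higher regularity and decay.}
We may assume that $\cN_m>0$. By \eqref{point} with $k=4$, we have $A_2+\omega\lesssim\jb n^{-1/4}$ and $X_0\lesssim\jb n^{-1}\min(1,\cN_m)$. Hence
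\[
\cR_m\lesssim\widetilde\omega\,(\cN_m^2+X_m^2),\qquad\widetilde\omega=\omega+F_m/\cN_m+\jb n^{-1-\frac1{2m}},
\]
where $\sum\widetilde\omega\lesssim1$ and $\widetilde\omega\lesssim\jb n^{-1/4}$. We choose $n_1$, depending only on $m$ and the parameters, so large that the terms containing $X_m(n_2)^2$ on the right of \eqref{energy} can be absorbed for all $n_2>n_1$. Repeated use of \eqref{local} gives $X_m(n)\lesssim\cN_m$ for $n\leq n_1$. For $n>n_1$ we obtain
\[
X_m(n)^2+\int_0^n|P^{(m)}|^2dt\lesssim\cN_m^2+\sum_{j<n}\widetilde\omega(j)X_m(j)^2.
\]
Gronwall's lemma gives $Z_m\lesssim\cN_m$, uniformly in $T$. Then \eqref{decay} follows from \eqref{point} with $k=m$.

\smallskip\noindent\textbf{Step 5: Optimality of the rate.}
Consider the linearization of \eqref{riem}--\eqref{rode} at rest, with $z=0$. Its energy $E$ satisfies $\dot E=-\gamma P^2$, and \eqref{local} holds for it with the same proof. Fix a nonzero $\psi\in C_c^\infty(0,1)$. Let $\widetilde U=(\tilde u,\widetilde Q,\widetilde P)$ be the linear solution whose only nonzero initial component is $a^+=N^{-2}\psi(x)\cos(Nx)$, and let $U=\partial_t^2\widetilde U$. For large $N$, the linear solution $U$ has initial energy $\simeq1$ and initial $H^m$ norm $\lesssim N^m$. By \eqref{local} with $k=0$, we have $|\widetilde P|_{H^2(n,n+1)}\lesssim N^{-2}$ for all $n$. For $t\geq1$, the energy lost by $U$ on $[0,t]$ is thus $\lesssim tN^{-4}$. If $N=Ct^{1/4}$ with $C$ large, the energy of $U(t)$ is still $\simeq1$.

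By \eqref{decay}, the nonlinear solutions with data $\delta U(0)$, divided by $\delta$, are bounded in $\mathbb W^m(t)$. By compactness and uniqueness for the linear problem, they converge to $U$ in $C^1$ as $\delta\to0$. For small $\delta$ they therefore satisfy $Y_0(t)\gtrsim t^{-m/4}\cN_m$, with a constant independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}$(ii)$]
We replace \eqref{boot} by $T^{1/4}Z_3\leq\eta$ and $\Omega\leq1$. Proposition \ref{prop:decay} with $k=3$ gives
\[
\sum_nA_1A_2\lesssim T^{1/2}Z_3^2,\qquad\sum_nD_0^{1/4}X_0^{3/4}\lesssim T^{1/8}Z_3,\qquad\sum_nX_0^{7/6}X_3^{11/6}\lesssim T^{1/8}Z_3^3.
\]
Hence $\Omega\lesssim T^{1/4}Z_3$, and Proposition \ref{prop:energy} gives $Z_3^2\lesssim\cN_3^2+\cN_3Z_3+\eta Z_3^2$. Thus $Z_3\lesssim\cN_3$ and $\Omega\lesssim T^{1/4}\cN_3$. The induction of Step 3 above can be continued as long as $T^{1/4}\cN_3$ stays below a small constant.
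\end{proof}

\section{Wave breaking}\label{sec:break}

In this section $\ze=0$, and the data are smooth and compatible to all orders. Set $y=-c^{-1/2}\partial_xa$ on the characteristics of speed $c+v$, and $y=c^{-1/2}\partial_xb$ on those of speed $v-c$. Along these curves the derivative of $c$ is $c\,\partial_xb$ and $-c\,\partial_xa$ respectively. Differentiating \eqref{riem}, we obtain on both families the equation of Lax \cite{Lax64},
\begin{equation}\label{ric}
\frac{dy}{dt}=\frac32\,c^{1/2}y^2.
\end{equation}
We continue the characteristics by reflection at $x=0$ and $x=1$, keeping $\sigma$ fixed. Their speeds have modulus in $[4/5,6/5]$. Let
\[
R(t)=\|u(t)\|_{L^\infty}+|Q(t)|+|P(t)|,\qquad L(t)=\max|y(t,\cdot)|,
\]
where the maximum is taken over $x$, $\sigma$ and both families. We have $\partial_ta=(c+v)c^{1/2}y$ and $\partial_tb=(c-v)c^{1/2}y$. By \eqref{rbc}, \eqref{dq} and $|\dot Q|\lesssim R$, a reflection changes $y$ into
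\begin{equation}\label{refl}
\pm(1+O(R))\,y+O(R),
\end{equation}
with the minus sign only at the entrance ($\sigma=-$, $x=1$). Moreover, $a$ and $b$ are constant between reflections, and $|a-b|\lesssim|Q|$ at $x=0$. Hence, as long as $|u|\leq1/10$ and whatever the size of $L$,
\begin{equation}\label{sup}
R(t')\leq C\exp(C(t'-t))\,R(t)\quad(t'\geq t),\qquad R\lesssim E_0^{1/3}L^{1/3}+E_0^{1/2}.
\end{equation}
The second bound is the Gagliardo--Nirenberg inequality.

\begin{proposition}\label{prop:break}
There is $\kappa>0$ with the following property. Suppose that $|u|\leq1/10$ initially, that $L(0)$ is attained by a positive value of $y$ in the chamber, and that
\[
0<L(0)\leq\kappa,\qquad E_0(0)\leq\kappa L(0)^5.
\]
Then $T^*\lesssim1/L(0)$. On $[0,T^*)$ we have $|u|\leq1/10$, and $\partial_xu$ is unbounded.
\end{proposition}

\begin{proof}
We fix a small $\delta>0$, and then choose $\kappa<\delta$ small in terms of $\delta$. Let $L_n=L(4n)$.

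\smallskip\noindent\textbf{Step 1: Slow steepening.}
Consider the following statement $(H_n)$: the solution exists with $|u|\leq1/10$ on $[0,4n]$, the value $L_n\geq L_0$ is attained by a positive $y$ in the chamber, and $E_0(4n)\leq\exp(L_n)E_0(0)$. It holds for $n=0$.

Assume $(H_n)$ and $L_n\leq\delta$. By \eqref{sup}, $R\lesssim\kappa^{1/3}L_n^2$ on $[4n,4n+4]\cap[0,T^*)$. A characteristic is reflected at most six times during this interval, so that $L\leq2L_n$ there by \eqref{ric} and \eqref{refl}. By Remark \ref{rem:cont}, $T^*>4n+4$. Along a characteristic in the chamber, the same two formulas give
\[
y(4n+4)=y(4n)+6\,y(4n)^2+O\big((\delta+\kappa^{1/3})L_n^2\big).
\]
On the sea side, let $\varsigma(t)=\pm1$ change sign at each reflection at the entrance. Between reflections, $\varsigma y$ has derivative $\frac32\varsigma c^{1/2}y^2$. A round trip lasts $2+O(\sup R)$, so that $\int_{4n}^{4n+4}\varsigma\,dt=O(\sup R)$. The quadratic term therefore cancels:
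\[
|y(4n+4)|=|y(4n)|+O\big((\delta+\kappa^{1/3})L_n^2\big).
\]
We may assume that both errors are at most $L_n^2$. At time $4n+4$, the values of $y$ on the sea side and its negative values in the chamber then have modulus at most $L_n+L_n^2$. Thus $L_{n+1}$ is attained by a positive $y$ in the chamber, and
\begin{equation}\label{growth}
L_n+5L_n^2\leq L_{n+1}\leq L_n+7L_n^2.
\end{equation}
The flux in \eqref{E0} is $\frac12(v^-)^3$. By \eqref{local} with $k=0$, we get
\[
E_0(4n+4)\leq(1+C\kappa^{1/3}L_n^2)E_0(4n)\leq\exp(L_{n+1})E_0(0).
\]
This proves $(H_{n+1})$. By \eqref{growth}, $1/L_{n+1}\leq1/L_n-4$. Hence there is $n\leq1/L_0$ such that $(H_n)$ holds and $\delta<L_n\leq2\delta$.

\smallskip\noindent\textbf{Step 2: Breaking.}
For this $n$, \eqref{sup} gives $R\leq C(\delta)\kappa^{1/3}$ on $[4n,4n+2/\delta]\cap[0,T^*)$. We follow the characteristic in the chamber on which $y(4n)=L_n$. Between reflections, $1/y$ decreases at a rate at least $7/5$. As long as $y\geq\delta/2$, a reflection increases $1/y$ by at most $CR\delta^{-2}$, which is less than $1/10$ for small $\kappa$. There are at most $1+6\tau/5$ reflections in a time $\tau$. Consequently $y$ stays above $\delta/2$ and
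\[
0<\frac1{y(4n+\tau)}\leq\frac1\delta+\frac1{10}-\tau.
\]
It follows that $T^*\leq4n+2/\delta\leq6/L_0$. Since $|u|\leq1/10$ up to $T^*$, Remark \ref{rem:cont} shows that $\partial_xu$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}$(i)$]
Take $\psi\in C_c^\infty(-1,1)$ with $\max(-\psi')=1>\max\psi'$. Let the only nonzero initial component be
\[
a^+(0,x)=K\epsilon^2\,\psi\Big(\frac{x-1/2}\epsilon\Big).
\]
For fixed $K$ and small $\epsilon$, we have $L(0)\simeq K\epsilon$ and $E_0(0)\simeq K^2\epsilon^5$, with constants independent of $K$. Moreover, $L(0)$ is attained by a positive $y$ in the chamber. Proposition \ref{prop:break} applies once $K$ is fixed large enough, and gives $T^*\lesssim1/\epsilon$. Finally, $\zeta_0=a^++(a^+)^2/4$ and $q_0=(1+a^+/2)^2a^+$ in the chamber, so that their $H^s$ norms are $O(\epsilon^{5/2-s})$ by scaling.
\end{proof}

\appendix
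\section{Some technical estimates}

\begin{proof}[Proof of Lemma \ref{lem:multi}]
On $\Gamma$ the two largest of the $\jb{\xi_j}$ are comparable. We distribute $\Lambda^{2k}$ between them, and $(i)$ follows from Young's convolution inequality.

Each expression in $(ii)$ is the integral of a multiplier times $\prod_{j=0}^3\hat f_j(\xi_j)$ over the hyperplane $\xi_0+\xi_1+\xi_2+\xi_3=0$. Let $N_1\geq N_2\geq N_3\geq N_4$ be the numbers $\jb{\xi_j}$ in decreasing order, so that $N_1\simeq N_2$. By Young's inequality, it suffices to bound the multiplier by a constant times
\[
W=N_1^{2k}N_3^2N_4.
\]
For $j=1,2,3$, let $\xi^j\in\Gamma$ be obtained from $(\xi_1,\xi_2,\xi_3)$ by adding $\xi_0$ to the $j$-th coordinate. At these points, $\Lambda\lesssim N_1$ and $\lambda\lesssim N_3$. The multiplier of $\cT_M(f_1,f_2,f_0f_3)$ is $M(\xi^3)$, which is therefore $O(W)$.

The multiplier of \eqref{comm} is $i\sum_j\xi_jM(\xi^j)$. Admissibility is invariant under permutations, so we may assume that $|\xi_1|\geq|\xi_2|\geq|\xi_3|$. Suppose first that $|\xi_0|\geq|\xi_2|/2$. Then $\jb{\xi_2}\lesssim N_3$ and $\jb{\xi_3}\lesssim N_4$. The three terms are bounded respectively by constants times
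\[
N_1\jb{\xi_2}^{2k}\jb{\xi_3}^2,\qquad N_1^{2k}\jb{\xi_2}\jb{\xi_3}^2,\qquad N_1^{2k}\jb{\xi_2}^2\jb{\xi_3},
\]
and each of these is $O(W)$. Suppose next that $|\xi_0|<|\xi_2|/2$, so that $\{N_3,N_4\}=\{\jb{\xi_0},\jb{\xi_3}\}$. We write
\[
\sum_j\xi_jM(\xi^j)=-\xi_0M(\xi^1)+\xi_2\big(M(\xi^2)-M(\xi^1)\big)+\xi_3\big(M(\xi^3)-M(\xi^1)\big).
\]
On the segment $[\xi^1,\xi^2]$ the first two coordinates have modulus at least $|\xi_2|/2$, and $\lambda\leq\jb{\xi_3}$. The first two terms are thus $O(|\xi_0|\jb{\xi_3}^2N_1^{2k})$. On the segment $[\xi^1,\xi^3]$ the derivative of $M$ is $O(\lambda\Lambda^{2k})=O(N_3N_1^{2k})$. The last term is thus $O(|\xi_3||\xi_0|N_3N_1^{2k})$. All three terms are $O(W)$.

Finally, assume \eqref{gain}. Since $|\xi_3|\leq\jb{\xi_3+\xi_0}\min(\jb{\xi_0},\jb{\xi_3})$, the multiplier of $\cT_M(f_1,f_2,f_0\dot f_3)$ satisfies
\[
|\xi_3M(\xi^3)|\lesssim\mu\,\lambda^2\Lambda^{2k},\qquad\mu=\min(\jb{\xi_0},\jb{\xi_3}),
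\]
where $\lambda$ and $\Lambda$ are evaluated at $\xi^3$. If $\mu=N_4$, this is $O(W)$. If $\mu=N_3>N_4$, then $\lambda\leq N_4$ and we reach the same conclusion. If $\mu>N_3$, then $\xi_1$ and $\xi_2$ are the two smallest frequencies. In that case $\lambda\leq N_4$ and $\Lambda\lesssim N_3$, and the multiplier is $O(N_1N_4^2N_3^{2k})=O(W)$.
\end{proof}

\end{document}
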